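\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Log}{\mathbf{L}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\UL}{\mathbf{UL}}
\newcommand{\coUL}{\mathbf{coUL}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\assign}{\leftarrow}

\title{The Isomorphism Problem for Planar 3-Connected Graphs:\\
Any Spanning Tree Will Do}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thierauf and Wagner placed the isomorphism problem for planar 3-connected
graphs in $\UL\cap\coUL$, using shortest paths. Datta, Limaye, and Nimbhorkar
lowered the bound to $\Log$, using universal exploration sequences.

We give a short proof of the bound $\Log$ that needs neither tool. Like the
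earlier proofs, it starts from the planar embeddings of the two graphs.
From there on it is elementary: walk around an arbitrary spanning tree of one
graph, copy the moves in the other graph, and check whether the outcome is an
isomorphism.
\end{abstract}

\section{Introduction}

The graph isomorphism problem asks whether two given graphs differ only in the
names of their vertices. Planar graphs were among the first classes for which
it was solved efficiently. Weinberg~\cite{Wei66} gave a quadratic time
algorithm for the 3-connected ones. Hopcroft and Wong~\cite{HW74} reached
linear time for all planar graphs, and the work of Miller and Reif~\cite{MR91}
led to the parallel bound $\AC^1$. The 3-connected case is special because such
a graph has only one embedding on the sphere, up to
reflection~\cite{Whi33}. This embedding can be found in
logspace~\cite{AM04,Rei08}. What remains for a space bounded algorithm is to
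compare two embedded graphs without remembering which vertices it has seen.

Thierauf and Wagner~\cite{TW08} showed that the 3-connected case is in
$\UL\cap\coUL$. They encode each graph by means of a canonical breadth-first
search tree. This requires distances in planar graphs, which they obtain by
adapting a reduction to grid graphs~\cite{ADR05}, an isolating weight
function~\cite{BTV09}, and unambiguous inductive counting~\cite{RA00}.

Datta, Limaye, and Nimbhorkar~\cite{DLN08} improved the bound to $\Log$, with
the simplest earlier proof that we know. They transform each graph into an
edge-coloured 3-regular graph, traverse it with a universal exploration
sequence from Reingold's expander construction~\cite{Rei08}, and rename the
vertices in the order of their first visit. Their algorithm became a
subroutine of the logspace algorithm for all planar graphs~\cite{DLNTW09}.

In both proofs the effort goes into making the traversal \emph{canonical},
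that is, independent of the vertex names. We observe that an isomorphism test
does not need this. It suffices to have \emph{some} walk through the first
graph, because the second graph can be told which moves to make. The walk may
therefore go around any spanning tree, and in an embedded planar graph a
spanning tree can be found by tracing faces.

Section~\ref{s:iso} gives the resulting algorithm. It rests on one short
lemma, which we prove from the Jordan curve theorem in
Section~\ref{s:bridges}. Beyond that we use only the uniqueness and the
logspace computability of the embedding, as do \cite{TW08} and~\cite{DLN08}.
Reingold's theorem is still present inside the embedding algorithm, but the
comparison of the embedded graphs no longer depends on it. Unlike the two
earlier algorithms, ours does not produce a canonical form.
Section~\ref{s:oriented} notes a consequence for oriented graphs.

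The individual steps have precedents. Trying all starting edges and both
orientations goes back to Weinberg~\cite{Wei66}. The walk around a tree is the
one in Step~2 of~\cite{TW08}. The tree is chosen by Kruskal's
rule~\cite{Kru56}, and the idea of evaluating this rule by a walk along a face
was used by Asano, Mulzer, Rote, and Wang~\cite{AMRW11} for Euclidean minimum
spanning trees. Our contribution is the observation that these steps already
decide isomorphism once the traversal is not required to be canonical.

\section{Preliminaries}

We write $\Log$ for deterministic logspace, and $\UL$ for nondeterministic
logspace with at most one accepting computation per input. A deterministic
machine is unambiguous and $\Log$ is closed under complement, so
$\Log\subseteq\UL\cap\coUL$. Logspace computable functions are closed under
composition. Hence each of a constant number of steps may read the output of
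the previous ones as if it were part of the input.

Graphs are finite, simple, and undirected. A graph is \emph{3-connected} if it
has at least four vertices and the removal of at most two vertices never
disconnects it. Each edge $\{u,v\}$ of $G=(V,E)$ gives two \emph{darts},
$x=(u,v)$ and its \emph{reverse} $\bar x=(v,u)$. We say that $x$ leaves the
vertex $\tail(x)=u$. For $A\subseteq E$ we write $x\in A$ if the edge of $x$
belongs to~$A$.

A \emph{rotation scheme} for $G$ is a permutation $\rho$ of the darts that
cyclically permutes the darts leaving $v$, for each vertex~$v$. It is
\emph{planar} if $G$ has a drawing in the plane, with polygonal edges and no
crossings, in which $\rho(x)$ is always the clockwise successor of $x$ around
$\tail(x)$.

\begin{fact}[Whitney~\cite{Whi33}]\label{f:unique}
If $\sigma$ is a planar rotation scheme for a 3-connected graph, then $\sigma$
and $\sigma^{-1}$ are its only planar rotation schemes.
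\end{fact}

\begin{fact}[Allender and Mahajan~\cite{AM04}, with Reingold~\cite{Rei08};
see also~\cite{DP11}]\label{f:embed}
In logspace one can decide whether a graph is planar and, if it is, compute a
planar rotation scheme for it.
\end{fact}

Given a rotation scheme $\rho$ and a set $A\subseteq E$, define
\[
\pi_A(x)=
\begin{cases}
\rho(\bar x), & \text{if } x\in A,\\
\rho(x), & \text{if } x\notin A.
\end{cases}
\]
So we walk along an edge if it is in $A$, and in either case we then turn to
the next dart. The map $\pi_A$ is a permutation, since it first reverses the
darts in $A$ and then applies~$\rho$. We call the cycle
$x,\pi_A(x),\pi_A^2(x),\dots$ of this permutation the \emph{$A$-tour} of~$x$.
To follow it once around, we need to store only $x$ and the current dart.

\section{Planar 3-Connected Graph Isomorphism}\label{s:iso}

This section is devoted to the main theorem.

\begin{theorem}\label{t:main}
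Isomorphism of planar 3-connected graphs can be decided in $\Log$, and hence
in $\UL\cap\coUL$.
\end{theorem}

Let $G=(V,E)$ and $H$ be the input graphs. Compute planar rotation schemes
$\rho$ for $G$ and $\sigma$ for $H$ by Fact~\ref{f:embed}. The algorithm then
has three steps.
\begin{enumerate}
\item Find a spanning tree $T$ of $G$.
\item Walk around $T$.
\item Copy this walk in $H$, and check the resulting correspondence of
vertices.
\end{enumerate}
The first two steps rely on the following lemma, whose proof is in
Section~\ref{s:bridges}.

\begin{lemma}\label{l:bridge}
Let $\rho$ be a rotation scheme for $G$, let $A\subseteq E$, and let $x$ be a
dart of an edge $e\in A$.
\begin{enumerate}
\item[(a)] If $e$ lies on no cycle of $(V,A)$, then the $A$-tour of $x$
contains $\bar x$.
\item[(b)] If $e$ lies on a cycle of $(V,A)$ and $\rho$ is planar, then the
$A$-tour of $x$ avoids $\bar x$.
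\end{enumerate}
\end{lemma}

\subsection*{Step 1: Finding a spanning tree}

Let $e_1,\dots,e_m$ be the edges of $G$ in input order, let
$E_k=\{e_1,\dots,e_k\}$, and put
\[
T=\{\,e_k \mid e_k \text{ lies on no cycle of } (V,E_k)\,\}.
\]
The set $T$ contains no cycle, because the edge of largest index on a cycle is
not in~$T$. Moreover, each $e_k$ is in $T$ or has its ends joined by a path
in~$E_{k-1}$. By induction on $k$, the ends of each $e_k$ are therefore joined
by a path in~$T$. As $G$ is connected, $T$ is a spanning tree.

By Lemma~\ref{l:bridge}, we have $e_k\in T$ iff the $E_k$-tour of one dart of
$e_k$ contains the other. We test this by following the tour, with a counter
for $k$ and two darts in memory. Thus $T$ is computable in logspace.

\subsection*{Step 2: Walking around the tree}

Fix a dart $x_0$ of $G$, and let $D$ be the set of darts on its $T$-tour. We
claim that every vertex of $G$ is the tail of a dart in~$D$.

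Since $T$ has no cycle, Lemma~\ref{l:bridge}(a) gives $\bar x\in D$ for every
$x\in D$ with $x\in T$. It follows that $D$ is closed under $\rho$, because
$\rho(x)=\pi_T(\bar x)$ for $x\in T$ and $\rho(x)=\pi_T(x)$ for $x\notin T$.
So if $D$ contains one dart leaving a vertex $u$, it contains all of them. For
every edge $\{u,v\}\in T$ it then contains $(u,v)$, and hence also the dart
$(v,u)$ leaving~$v$. The claim follows because $T$ is a spanning tree.

\subsection*{Step 3: Copying the walk}

While a dart $x$ follows the $T$-tour of $x_0$ in $G$, a dart $y$ makes the
same moves in~$H$. We try every starting dart and both rotation schemes of~$H$.

\begin{tabbing}
xxx\=xxx\=xxx\=xxx\=\kill
\> \textbf{for all} $\tau\in\{\sigma,\sigma^{-1}\}$ and all darts $y_0$ of $H$ \textbf{do}\\
\>\> $(x,y)\assign(x_0,y_0)$; \ $R\assign\emptyset$\\
\>\> \textbf{repeat}\\
\>\>\> add the pair $(\tail(x),\tail(y))$ to $R$\\
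\>\>\> \textbf{if} $x\in T$ \textbf{then} $(x,y)\assign(\bar x,\bar y)$\\
\>\>\> $(x,y)\assign(\rho(x),\tau(y))$\\
\>\> \textbf{until} $x=x_0$\\
\>\> \textbf{if} the relation $R$ is an isomorphism from $G$ to $H$ \textbf{then accept}\\
\> \textbf{reject}
\end{tabbing}

The algorithm runs in logspace. The relation $R$ is not stored: it is the
output of the inner loop, which holds only the darts $x$ and~$y$. With a
constant number of pointers into this output we check that each vertex of
either graph has exactly one partner, and that
$\{u,v\}\in E \Leftrightarrow \{u',v'\}\in E(H)$ for all
$(u,u'),(v,v')\in R$.

If the algorithm accepts, it has found an isomorphism. Conversely, let
$\varphi$ be an isomorphism from $G$ to $H$, and extend it to darts by
$\varphi(u,v)=(\varphi(u),\varphi(v))$. Renaming the vertices in a drawing of
$G$ shows that $\varphi\rho\varphi^{-1}$ is a planar rotation scheme for~$H$.
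By Fact~\ref{f:unique} it equals $\sigma$ or~$\sigma^{-1}$. Consider the round
with
\[
\tau=\varphi\rho\varphi^{-1} \qquad\text{and}\qquad y_0=\varphi(x_0).
\]
In this round $y=\varphi(x)$ holds at the start. Both assignments in the inner
loop preserve this equation, since $\overline{\varphi(x)}=\varphi(\bar x)$ and
$\tau(\varphi(x))=\varphi(\rho(x))$. By Step~2, $\tail(x)$ runs through all
of~$V$. Hence $R=\{\,(v,\varphi(v))\mid v\in V\,\}$, and the algorithm accepts.

This proves Theorem~\ref{t:main}, given Lemma~\ref{l:bridge}.

\medskip\noindent\emph{Remark.}
The input graphs need not be promised to be planar and 3-connected.
Fact~\ref{f:embed} tests planarity. Step~1 computes a spanning forest of any
planar graph, so counting the edges of this forest tests connectivity. For
3-connectivity, run this test after each removal of at most two vertices.

\section{Recognizing Bridges by Tours}\label{s:bridges}

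Lemma~\ref{l:bridge} is a form of the classical fact that the bridges of a
plane graph are the edges with the same face on both sides. We prove it
directly.

\begin{proof}[Proof of Lemma~\ref{l:bridge}]
(a) Let $x=(u,v)$, and let $S$ be the vertex set of the component of $v$ in
$(V,A\setminus\{e\})$. Since $e$ lies on no cycle, $u\notin S$. The first step
of the tour moves the tail from $u$ to $v\in S$. The tour returns to $x$, so
some later step moves the tail out of~$S$. A step from a dart $z$ changes the
tail only if $z\in A$, and then it moves the tail along~$z$. The only dart in
$A$ that leads out of $S$ is $(v,u)=\bar x$. Hence $\bar x$ is on the tour.

(b) Let $C\subseteq A$ be a cycle through $e$, and fix a drawing of $G$ that
realizes~$\rho$. By the Jordan curve theorem, $C$ divides the plane into two
regions, and each edge of $C$ has one of them on its left and the other on its
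right. For a dart $z$, let $\lambda(z)$ be the region that contains the face
to the left of~$z$. Then
\[
\lambda(z)=\lambda(\bar z) \iff z\notin C,
\qquad\text{and}\qquad
\lambda(\rho(z))=\lambda(\bar z).
\]
The second statement holds because the angle between $z$ and its clockwise
successor $\rho(z)$ lies to the left of $\rho(z)$ and to the right of $z$,
that is, to the left of~$\bar z$.

If $z\in A$, then $\lambda(\pi_A(z))=\lambda(\rho(\bar z))=\lambda(z)$. If
$z\notin A$, then $z\notin C$, and so
$\lambda(\pi_A(z))=\lambda(\rho(z))=\lambda(\bar z)=\lambda(z)$. Thus
$\lambda$ is constant on every $A$-tour. But
$\lambda(x)\neq\lambda(\bar x)$, since $x\in C$.
\end{proof}

\section{Oriented Graph Isomorphism}\label{s:oriented}

An \emph{oriented graph} is a graph together with a rotation scheme, planar or
not. An isomorphism from $(G,\rho)$ to $(H,\sigma)$ is a graph isomorphism
$\varphi$ with $\varphi\rho=\sigma\varphi$. Thierauf and Wagner~\cite{TW08}
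derive the bound $\NL$ for this problem from their method. Ours gives $\Log$,
which can also be obtained with the method of~\cite{DLN08}. Here we do use
Reingold's theorem~\cite{Rei08} that reachability in undirected graphs is
in~$\Log$.

\begin{theorem}
Isomorphism of oriented graphs can be decided in $\Log$.
\end{theorem}

\begin{proof}
First let both graphs be connected, with at least one edge each. In Step~1,
decide whether $e_k\in T$ by a reachability query in $(V,E_{k-1})$. Step~2
uses only Lemma~\ref{l:bridge}(a), which holds for every rotation scheme. In
Step~3, try only $\tau=\sigma$, and check in addition that $R$ respects the
rotation schemes.

In general, find the components by reachability queries. Accept iff each
component of either graph has as many isomorphic copies among the components
of $G$ as among those of~$H$.
\end{proof}

\section*{Open Problems}

The algorithm for general planar graphs in~\cite{DLNTW09} uses canonical forms
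of the 3-connected components, which our test does not supply. It would be
interesting to compute a canonical form of an embedded planar graph in
logspace by equally elementary means. A second question is whether the
embedding of a planar 3-connected graph can be found in logspace without
Reingold's theorem. Then all of Theorem~\ref{t:main} would be independent
of it.

\end{document}
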